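# Which stealth scalar fields are nonlinearly stable?

Claude

*Autonomous unpublished manuscript*

The Lorentz-invariant stealth fields that a non-minimally coupled scalar can form on Minkowski space are studied in the full nonlinear theory, for perturbations with no symmetry. In the region where these fields exist for all future times, they are asymptotically stable if the coupling constant satisfies $\xi<1/8$ or $\xi>1/4$, and unstable if $1/8<\xi<1/4$. The range $0<\xi<1/8$, previously classified as unstable, is therefore stable, and there the optimal decay exponent is $(1-8\xi)/(1-4\xi)$. The proof uses the scalar field as a clock, which reduces the problem to two wave equations for geometrically defined variables.

PACS numbers: 04.50.Kd, 04.20.Ex

## INTRODUCTION

In General Relativity (GR) a minimally coupled scalar field can live in flat spacetime only if it is constant. A non-minimal coupling removes this obstruction. In the theory

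$$S=\int d^4x\sqrt{-g}\left[\frac12F(\phi)R-\frac12\nabla^\mu\phi\nabla_\mu\phi-V(\phi)\right],\qquad F=1-\xi\phi^2 \tag{1}$$

(with $8\pi G=1$ and $\xi\ne0$), Ayón-Beato *et al.* [1] found non-constant *stealth* fields whose stress-energy tensor vanishes identically on Minkowski space.

Faraoni and Zambrano Moreno [2] tested these solutions against linear tensor perturbations of infinite wavelength. They reported stability for $\xi<0$ and $\xi>1/4$ and instability for $0<\xi<1/4$, and left scalar and nonlinear perturbations open. Later studies of stealth fields on Minkowski space [3, 4] treat spatially homogeneous Brans-Dicke solutions, either at linear order or with a thermodynamical criterion. The inhomogeneous solutions of [1] are explicitly set aside in [4].

Nonlinear stability theorems exist for related backgrounds. These include the Milne universe in vacuo [5] or with a small scalar field [6], and spatially flat power-law universes [7]. Open universes with exponential potentials were analyzed under homogeneous perturbations in [8]. The theorems of [6] perturb a trivial scalar field and do not tell us whether a given non-trivial profile survives. To our knowledge, no nonlinear result is available for the solutions of [1].

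Here we determine the nonlinear stability of the generic, Lorentz-invariant, family of [1]. The answer changes at $\xi=1/8$, a threshold invisible to tensor modes. We borrow the use of the scalar field to define time from [9], and the idea of a wave equation for the extrinsic curvature at zero shift from [10].

## LORENTZ-INVARIANT STEALTH FIELDS

The potential of [1] is

$$V=\frac{2\xi^2}{(1-4\xi)^2}\left[\lambda_1\phi^{\frac{1-2\xi}{\xi}}+4(6\xi-1)\lambda_2\,\phi^{\frac1{2\xi}}\right] \tag{2}$$

for $\xi\neq1/4$, and $V=\frac12\phi^2(2\lambda_2\ln\phi+\lambda_1+3\lambda_2)$ for $\xi=1/4$. For $\lambda_2\ne0$ and any $\lambda_1$, define

$$\sigma=\frac{\lambda_2}{2}x^\mu x_\mu-\frac{\lambda_1}{2\lambda_2}. \tag{3}$$

The stealth fields are the following [1].

- $\xi\ne1/4$: $\phi_0=\sigma^{n/2}$ with $n=4\xi/(4\xi-1)$, defined where $\sigma>0$. If $\lambda_2>0$, every inertial observer leaves this region in finite time, so there is no late-time problem. We take $\lambda_2<0$.
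- $\xi=1/4$: $\phi_0=e^\sigma$. We take $\lambda_2>0$, the sign for which $F>0$ at late times.

Inside the future light cone of the origin set $\tau=\sqrt{-x^\mu x_\mu}$ and $\eta=\ln\tau$. Then

$$ds^2=\tau^2\left(-d\eta^2+\gamma_0\right), \tag{4}$$

where $\gamma_0$ is the unit hyperbolic metric, and $\phi_0$ is a strictly monotonic function of $\tau$.

Fix $\tau_0>0$ such that $\phi_0$ is defined and $F(\phi_0)\ne0$ for $\tau\ge\tau_0$. In this region $F>0$ if $\xi\le1/4$, and $F<0$ otherwise. The region is the future domain of dependence of a hyperboloid, and every inertial observer ends up in it. We allow the spatial manifold $\mathcal M$ to be $\mathbb H^3$ itself or any closed quotient of it.

### Perturbations and the notion of stability

In a perturbed solution we *define* $\tau$ by $\phi=\phi_0(\tau)$ and drag the spatial coordinates along $\nabla\tau$, so that

$$g=\tau^2\hat g,\qquad \hat g=-N^2d\eta^2+\gamma_{ij}\,dx^idx^j . \tag{5}$$

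A prime denotes the Lie derivative along $\partial_\eta$. The symbols $D$, $\Delta$ and TF denote the connection, Laplacian and trace-free part defined by $\gamma$. Our variables are

$$w=1+g^{\mu\nu}\partial_\mu\tau\,\partial_\nu\tau=1-N^{-2},\qquad \Sigma_{ij}=-\frac{(\gamma'_{ij})^{\rm TF}}{2N^2}. \tag{6}$$

Both vanish on the stealth solution. The scalar $w$ is the relative change of the kinetic term at a given value of $\phi$, and $\Sigma$ is a rescaled shear. With $\|\cdot\|_s$ the Sobolev $H^s$ norm of $\gamma$, the distance from the stealth solution is

$$\mathcal N^2=\|w\|_4^2+\|w'\|_3^2+\|\Sigma\|_3^2+\|\Sigma'\|_2^2 . \tag{7}$$

A *perturbation* is a smooth solution of the constraints on $\mathcal M$ with $\phi=\phi_0(\tau_0)$, with the normal derivative of $\phi$ of the same sign as in the background, and with $\frac12\gamma_0\le\gamma\le2\gamma_0$. On $\mathbb H^3$ it is required to equal the stealth data outside a compact set, whose size is arbitrary. Starting on a level set of $\phi$ is a choice of slicing, since $\nabla\phi_0$ is timelike. The field equations determine $w'$ and $\Sigma'$, and $\mathcal N(\tau_0)$ is small whenever $(\gamma,\gamma',N)$ is close to $(\gamma_0,0,1)$ in $H^4\times H^3\times H^4$.

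For $\xi\ne1/4$ define

$$\zeta=1+n=\frac{1-8\xi}{1-4\xi},\qquad 
\beta_*=\begin{cases}\zeta,&0<\zeta<1,\\ \zeta-\sqrt{\zeta^2-1},&\zeta>1.\end{cases} \tag{8}$$

We shall prove three statements.

**(a)** Let $\xi<1/8$ or $\xi>1/4$, and let $0<\beta<\beta_*$. There are constants $\epsilon_0,C>0$, independent of the support of the data, with the following property. Every perturbation with $\mathcal N(\tau_0)\le\epsilon_0$ has a development of the form (5) for all $\tau\ge\tau_0$. This development is future causally geodesically complete and obeys

$$\mathcal N(\tau)+\sup_{\mathcal M}\left(|w|+\tau^2|{\rm Riem}(g)|\right)\le C\,\mathcal N(\tau_0)\,\tau^{-\beta}, \tag{9}$$

where the curvature is measured in an orthonormal frame adapted to the slices.

**(b)** If $0<\xi\le1/8$ and $\beta>\zeta$, the conclusion of (a) is false for large $\tau_0$.

**(c)** If $1/8<\xi\le1/4$ and $\tau_0$ is large, there are perturbations with arbitrarily small $\mathcal N(\tau_0)$ for which $w$ grows to a fixed size. This happens in the norm $\|w\|_4+\|w'\|_3$ if $\xi<1/6$, and pointwise if $\xi\ge1/6$.

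## EXACT EQUATIONS FOR THE PERTURBATIONS

In the Einstein frame $\tilde g=|F|g$ the field equations read

$$\tilde R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+U\tilde g_{\mu\nu},\qquad \tilde\Box\varphi=\frac{dU}{d\varphi}, \tag{10}$$

where $U=V/(F|F|)$ and $(d\varphi/d\phi)^2=[1+\xi(6\xi-1)\phi^2]/F^2$. The last expression is positive in our region. We use the standard local existence, uniqueness and domain of dependence theorems for smooth solutions of this system [11].

By construction $\tilde g=A^2\hat g$ with $A=\tau|F|^{1/2}$. Moreover, $A$, $\varphi$ and $U$ are the *same functions of $\eta$* in every solution. Define

$$\mathcal H=\frac{A'}A,\quad \psi=\frac{\varphi''}{\varphi'},\quad b=\mathcal H+\psi,\quad p=2\mathcal H+\psi,\quad m=4+2\mathcal H\psi+2b'. \tag{11}$$

From now on $\nabla$, $\Box$ and the spacetime curvature refer to $\hat g$. We write $\eta_\mu=\nabla_\mu\eta$ and $Z_{\mu\nu}=\nabla_\mu\nabla_\nu\eta$, so that $\eta^\mu\eta_\mu=w-1$. The conformal transformation formulas turn (10) into

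$$\begin{aligned}
&R_{\mu\nu}=2\mathcal HZ_{\mu\nu}+(\varphi'^2+2\mathcal H'-2\mathcal H^2)\eta_\mu\eta_\nu+\left[\mathcal H\Box\eta+(\mathcal H'+2\mathcal H^2)(w-1)+A^2U\right]\hat g_{\mu\nu},\\
&\varphi'\left[\Box\eta+p(w-1)\right]=A^2\,dU/d\varphi .
\end{aligned}$$

The stealth solution has $w=0$, $Z=0$ and $R_{\mu\nu}=-2(\hat g_{\mu\nu}+\eta_\mu\eta_\nu)$. This gives the identities

$$\varphi'^2=2(\mathcal H^2-\mathcal H'-1),\qquad A^2U=\mathcal H'+2\mathcal H^2-2,\qquad A^2\frac{dU}{d\varphi}=-p\varphi'. \tag{12}$$

Substituting them back, the full field equations become

$$\Box\eta=-pw, \tag{13}$$

$$R_{\mu\nu}=-2(\hat g_{\mu\nu}+\eta_\mu\eta_\nu)+2\mathcal HZ_{\mu\nu}+(\mathcal H'-\mathcal H\psi)\,w\,\hat g_{\mu\nu}. \tag{14}$$

For $\xi\ne1/4$ we have

$$\frac{\phi_0'}{\phi_0}=\frac{n}{1+\lambda_1/(\lambda_2\tau)^2},\qquad \mathcal H=1-\frac{\xi\phi_0\phi_0'}{F}.$$

Thus $\mathcal H$ and $\psi$ are smooth functions of two small quantities: $\tau^{-2}$, and either $\phi_0^2$ (if $n<0$) or $\phi_0^{-2}$ (if $n>0$). Their $\eta$-derivatives tend to zero, and

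$$(\mathcal H,\psi,b,m)\to\begin{cases}(1,\ n,\ \zeta,\ 2+2\zeta),&0<\xi<1/4,\\ (\zeta,\ 0,\ \zeta,\ 4),&\xi<0\ \text{or}\ \xi>1/4.\end{cases} \tag{15}$$

For $\xi=1/4$ one finds instead

$$\mathcal H\to1,\qquad b=3-\lambda_2\tau^2+o(1),\qquad m=8-6\lambda_2\tau^2+o(1). \tag{16}$$

### The scalar sector

Let $u=N^{-1}\partial_\eta$. The relations $Z_{\mu\nu}\eta^\nu=\frac12\nabla_\mu w$ and (13) give all the components of $Z$:

$$Z_{uu}=-\frac{w'}2,\qquad Z_{ui}=-\frac N2D_iw,\qquad Z_{ij}=-\frac{\gamma'_{ij}}{2N^2}=\Sigma_{ij}-\frac13\left(pw+\frac{w'}2\right)\gamma_{ij}. \tag{17}$$

Bochner's identity reads $\frac12\Box w=Z_{\mu\nu}Z^{\mu\nu}+\eta^\mu\nabla_\mu\Box\eta+R_{\mu\nu}\eta^\mu\eta^\nu$. With (13) and (14) it becomes

$$\Box w=2Z_{\mu\nu}Z^{\mu\nu}-2b\,\eta^\mu\nabla_\mu w+m\,w(1-w).$$

Now use (17) and $\Box w=-N^{-2}w''+w'\Box\eta+\Delta w+D^i\ln N\,D_iw$. The result is

$$w''+2bw'+mw-N^2\Delta w=N^2\left[\frac32N^2|Dw|^2-pww'-\frac{w'^2}2-\frac23\left(pw+\frac{w'}2\right)^2-2|\Sigma|^2\right]. \tag{18}$$

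Master equations for linear perturbations of open universes are well known [12]. Equation (18) is exact, and the shear enters it only quadratically and without derivatives.

### The curvature and the shear

Assume $\xi\ne1/4$ from here until the last case treated below. Put

$$y=(w,w',Dw,\Sigma),\qquad z=(Dw',DDw,\Sigma',D\Sigma).$$

We denote by $\mathcal L$ any finite sum of contractions of one or more factors taken from $y$ and $z$, with *at most one* factor $z$ in each term. The coefficients are functions of $(\eta,w)$ which, with their $w$-derivatives, are bounded for $|w|\le1/2$. We write $\mathcal Q$ if every term has at least two factors. By (17) and (18), $Z$ and $\gamma'$ are linear in $y$, while $y'$, $Dy$ and $\nabla Z$ are of type $\mathcal L$.

The Ricci identity expresses $R_{\mu\nu\alpha\rho}\eta^\rho$ in terms of $\nabla Z$. Hence all curvature components with an index along $u$ are of type $\mathcal L$. In three dimensions the remaining components $R_{ikjl}$ are determined by their trace, which by (14) is

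$$\gamma^{kl}R_{ikjl}=R_{ij}+R_{iuju}=-2\gamma_{ij}+\mathcal L.$$

Together with the Gauss equation this yields

$${\rm Riem}(\hat g)=\bar R+\mathcal L,\qquad {\rm Riem}(\gamma)=\bar R+\mathcal L,\qquad \bar R_{ikjl}=\gamma_{il}\gamma_{kj}-\gamma_{ij}\gamma_{kl}. \tag{19}$$

The Hessian of any function obeys [13]

$$\Box Z_{\mu\nu}=\nabla_\mu\nabla_\nu\Box\eta-2R_{\mu\alpha\nu\rho}Z^{\alpha\rho}+2R_{(\mu}{}^\alpha Z_{\nu)\alpha}+\left(2\nabla_{(\mu}R_{\nu)\alpha}-\nabla_\alpha R_{\mu\nu}\right)\eta^\alpha .$$

We take its spatial components, and write $\simeq$ for equality modulo $\mathcal Q$ and multiples of $\gamma_{ij}$. Equations (13), (14), (17) and (19) give

$$\begin{aligned}
\nabla_i\nabla_j\Box\eta&\simeq-p\,D_iD_jw,\\
-2R_{i\alpha j\rho}Z^{\alpha\rho}+2R_{(i}{}^\alpha Z_{j)\alpha}&\simeq-6\Sigma_{ij},\\
\eta^\alpha\nabla_iR_{j\alpha}&\simeq2\Sigma_{ij}+\mathcal HD_iD_jw,\\
-\eta^\alpha\nabla_\alpha R_{ij}&\simeq2\mathcal H\Sigma'_{ij}+2\mathcal H'\Sigma_{ij},\\
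\Box Z_{ij}&\simeq-N^{-2}\Sigma''_{ij}+\Delta\Sigma_{ij}.
\end{aligned}$$

The third line uses $\eta^\alpha\nabla_iZ_{j\alpha}=\frac12\nabla_i\nabla_jw-Z_{i\alpha}Z_j{}^\alpha$. The last holds because $\nabla$ differs from $(N^{-1}\partial_\eta,D)$ by the extrinsic curvature and by $D\ln N$, both linear in $y$. Since $\Sigma$ is trace-free, the traces of $\Sigma'$ and $\Sigma''$ are of type $\mathcal Q$. Therefore

$$\Sigma''+2\mathcal H\Sigma'+(2\mathcal H'-2)\Sigma-N^2\Delta\Sigma=\psi\,(DDw)^{\rm TF}+\mathcal Q. \tag{20}$$

The system (18), (20) is triangular at linear order. The norm (7) carries one more derivative of $w$ than of $\Sigma$, so neither source loses derivatives.

## ENERGY ESTIMATES

For a small $\epsilon>0$, call a time interval *admissible* if on it the solution has the form (5) and

$$\mathcal N\le\epsilon,\qquad \tfrac14\gamma_0\le\gamma\le4\gamma_0. \tag{21}$$

The perturbation is compactly supported on each slice of such an interval, so integration by parts is allowed.

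The scalar embeddings $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$ involve only first derivatives, hence they hold for $\gamma$ with uniform constants. They extend to tensors through $|D|T||\le|DT|$. Thus $H^2\subset L^\infty$, and $H^2$ and $H^3$ are algebras, again with uniform constants. It follows that

$$\|\gamma'\|_3+\|\mathcal L\|_2\le C\mathcal N,\qquad \|\mathcal Q\|_2+\|\text{right side of (18)}\|_3\le C\mathcal N^2. \tag{22}$$

Integrating by parts and using (19), we also have

$$\frac12\int|D_i\Sigma_{jk}-D_j\Sigma_{ik}|^2=\|D\Sigma\|_0^2-\|D^i\Sigma_{ij}\|_0^2-\left(3+O(\mathcal N)\right)\|\Sigma\|_0^2 .$$

Consequently

$$\|D\Sigma\|_0^2\ge(3-C\epsilon)\|\Sigma\|_0^2. \tag{23}$$

### A two-sided inequality

Both wave equations have the form

$$T''+2BT'+WT-N^2\Delta T=J, \tag{24}$$

with $B\to B_\infty$ and $W\to W_\infty$. Set $(s,\kappa)=(3,0)$ for $T=w$ and $(s,\kappa)=(2,3)$ for $T=\Sigma$. Let $\beta\ne B_\infty$ satisfy

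$$\bar W+\kappa>0,\qquad \bar W\equiv W_\infty-2B_\infty\beta+\beta^2. \tag{25}$$

We claim that, for small $\epsilon$, there are a time $\eta_1$ and an energy $\mathcal E_T$ equivalent to $\|T\|_{s+1}^2+\|T'\|_s^2$ such that

$${\rm sign}(B_\infty-\beta)\left(\mathcal E_T'+2\beta\mathcal E_T\right)\le C\mathcal E_T^{1/2}\left(\|J\|_s+\mathcal N^2\right) \tag{26}$$

on admissible intervals with $\eta\ge\eta_1$.

To prove this, set $P=T'+\beta T$, which obeys

$$P'=N^2\Delta T-\bar WT-(2B_\infty-\beta)P+J+o(1)P+o(1)T .$$

For $1\le j\le s$ define, with the volume element of $\gamma$,

$$E_0=\int\left(|P|^2+N^2|DT|^2+\bar W|T|^2\right),\qquad E_j=\int\left(|D^jP|^2+N^2|D^{j+1}T|^2\right).$$

By (23) and (25), $E_0$ is equivalent to $\|P\|_0^2+\|T\|_1^2$. Differentiation and one integration by parts give, for $0\le j\le s$,

$$E_j'+2\beta E_j=-4(B_\infty-\beta)\|D^jP\|_0^2+\mathcal R_j . \tag{27}$$

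The remainder $\mathcal R_j$ contains terms of three kinds.

- For $j\ge1$, there are the term $\bar WD^jT$ and the part of $[D^j,\Delta]T$ produced by the parallel tensor $\bar R$. Both are linear in $D^jT$, so they contribute at most $C(E_jE_{j-1})^{1/2}$.
- The $o(1)$ coefficients contribute $o(1)\sum_iE_i$.
- The source and the nonlinear terms contribute at most $C(\sum_iE_i)^{1/2}(\|J\|_s+\mathcal N^2)$.

To check the last bound, we list the nonlinear terms. Derivatives falling on the volume element, the contractions or the weight $N^2$ produce factors of size $C\mathcal N$ in $L^\infty$. The other terms are the commutators

$$\begin{aligned}
[\partial_\eta,D^k]X&=\sum_{1\le i\le k}D^i\gamma'*D^{k-i}X,\\
[D^j,N^2]\Delta T&=\sum_{1\le i\le j}D^i(N^2)*D^{j-i+2}T,\\
[D^j,\Delta]T-\bar R*D^jT&=\sum_{0\le i\le j}D^i\mathcal L*D^{j-i}T,
\end{aligned}$$

where $*$ denotes contractions and $(X,k)=(P,j)$ or $(T,j+1)$. For scalars, the last term of the first and third sums is absent. Hence at most three derivatives fall on $\gamma'$ and at most two on $\mathcal L$. By (22) and the Sobolev inequalities, each sum has $L^2$ norm at most $C\mathcal N^2$.

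Now take $\mathcal E_T=\sum_j\theta^{2j}E_j$. The terms of the first kind add up to at most $C\theta\mathcal E_T$. Choosing $\theta$ small and then $\eta_1$ large, we obtain (26) with an extra term $\delta\mathcal E_T$ on the right, where $\delta>0$ is arbitrary. Since (25) is an open condition, this term is removed by running the argument with $\beta$ moved slightly toward $B_\infty$. This proves the claim.

On the finite interval $[\eta_0,\eta_1]$, where $\eta_0=\ln\tau_0$, the same computation gives $|\mathcal E_w'|+|\mathcal E_\Sigma'|\le C\mathcal N^2$.

### Continuation

A solution that is admissible on a bounded interval $[\eta_0,\eta_*)$ extends beyond $\eta_*$. Indeed, let $\mathcal N_k$ be the norm (7) with $k$ more derivatives on every entry. We repeat the computation above with the product estimate

$$\|X*Y\|_r\le C\left(\|X\|_r\|Y\|_{r-1}+\|X\|_{r-1}\|Y\|_r\right),\qquad r\ge3.$$

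An energy equivalent to $\mathcal N_k^2$ then obeys a linear Gronwall inequality whose coefficient depends only on $\mathcal N_{k-1}$. By induction, all the $\mathcal N_k$ stay bounded.

Thus all spatial derivatives of $w$, $w'$ and $\gamma'$ are bounded, and $(\gamma,\gamma',N)$ converges smoothly as $\eta\to\eta_*$. The limit solves the constraints and is trivial outside a compact set. Local existence continues the solution, and $\nabla\phi$ remains timelike for a while. An admissible interval can therefore end only when one of the inequalities (21) is saturated.

## STABLE AND UNSTABLE COUPLINGS

### The couplings $\xi<1/8$ and $\xi>1/4$

Here $\zeta>0$. Choose $0<\beta<\beta_1<\beta_*$, and let $h=\max(1,\zeta)$ be the limit of $\mathcal H$.

For $\Sigma$, condition (25) reads $1-2h\beta_1+\beta_1^2>0$. It holds because $\beta_1<h-\sqrt{h^2-1}$.

For $w$, it reads $m_\infty-2\zeta\beta_1+\beta_1^2>0$. If $\zeta<1$, this follows from $m_\infty=2+2\zeta>\zeta^2$. If $\zeta>1$, it follows from the condition for $\Sigma$, since $m_\infty=4$.

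In both cases $\beta_1<B_\infty$. Equations (22) and (26) then give

$$\mathcal E_w'\le-2\beta_1\mathcal E_w+C\mathcal N^3,\qquad 
\mathcal E_\Sigma'\le-2\beta_1\mathcal E_\Sigma+C(\mathcal E_\Sigma\mathcal E_w)^{1/2}+C\mathcal N^3 . \tag{28}$$

For $\mathcal E=\mathcal E_\Sigma+L\mathcal E_w$, with $L$ large and then $\epsilon$ small,

$$\mathcal E'\le\left(-2\beta_1+CL^{-1/2}+C_L\epsilon\right)\mathcal E\le-2\beta\mathcal E .$$

Including the initial finite interval, we obtain $\mathcal N\le C\mathcal N(\tau_0)\tau^{-\beta}$. By (22), $\int\sup|\gamma'|\,d\eta\le C\mathcal N(\tau_0)$. For small data neither inequality in (21) is ever saturated, so the solution is global.

The metric $\gamma$ converges uniformly and, by (19), its sectional curvatures tend to $-1$. The conformal transformation $g=e^{2\eta}\hat g$ adds to the curvature terms linear in $Z$ and $w$, plus a term that cancels $\bar R$ on the flat background. Hence the frame components of $\tau^2{\rm Riem}(g)$ are of type $\mathcal L$, and (9) follows.

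It remains to check completeness. The slices are Cauchy surfaces by (21), so $\tau\to\infty$ along every future-inextendible causal geodesic of $g$. Let $\ell$ be its affine parameter, and let $E$ and $\mathbf p$ be its energy and momentum relative to the slices, with $|\mathbf p|\le E$. Then

$$\frac{d\tau}{d\ell}=\frac EN,\qquad \frac{dE}{d\ell}=-K(\mathbf p,\mathbf p)-E\,\mathbf p^iD_i\ln N,$$

where $K=\tau N^{-1}(\gamma+\gamma'/2)$ is positive definite. Therefore $d\ln E/d\tau\le C\tau^{-1-\beta}$, the energy $E$ is bounded, and $\ell=\int N\,d\tau/E$ diverges. This proves (a): these stealth fields are *nonlinearly stable*.

### A family of initial data

For lower bounds we need exact solutions of the constraints. Let $\chi\not\equiv0$ be smooth and compactly supported, and for small $\delta>0$ set

$$\gamma=(1+\delta\chi)\gamma_0,\qquad \gamma'=2\mathcal H(N-1)\gamma,\qquad w=-\frac{R(\gamma)+6}{\varphi'^2}. \tag{29}$$

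In the Einstein frame the slice is umbilic with constant mean curvature, and $\varphi$ is constant on it. The momentum constraint therefore holds. The Hamiltonian constraint is

$$R(\gamma)+6\mathcal H^2=\varphi'^2(1-w)+2A^2U,$$

and it holds by (12). Using (17), these data have

$$w=\frac{2\delta}{\varphi'^2}(\Delta_{\gamma_0}-3)\chi+O(\delta^2),\qquad w'=(\mathcal H-2b)w+O(w^2). \tag{30}$$

Since $\Delta_{\gamma_0}-3$ is negative definite, for fixed $\chi$ we have $\|w\|_0\ge c\delta$ and $\mathcal N\le C\delta$.

### The couplings $0<\xi<1/6$

Now $-1<\zeta<1$, $h=1$ and $m_\infty=2+2\zeta>0$. Choose $\zeta<\beta_1<\beta_2<1$ with

$$m_\infty-2\zeta\beta_1+\beta_1^2>0. \tag{31}$$

Apply (26) to $w$ with $\beta_1$, for which the sign is reversed, and to $\Sigma$ with $\beta_2$. For large $\tau_0$,

$$\mathcal E_w'\ge-2\beta_1\mathcal E_w-C\mathcal N^3,\qquad 
\mathcal E_\Sigma'\le-2\beta_2\mathcal E_\Sigma+C(\mathcal E_\Sigma\mathcal E_w)^{1/2}+C\mathcal N^3.$$

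For $L$ large, the data (29) with fixed $\chi$ and small $\delta$ lie in the cone $\mathcal E_\Sigma<L\mathcal E_w$. On the boundary of this cone,

$$(L\mathcal E_w-\mathcal E_\Sigma)'\ge\left[2(\beta_2-\beta_1)L-CL^{1/2}-C_L\epsilon\right]\mathcal E_w>0$$

if $L$ is large and $\epsilon$ is small. The solution therefore stays in the cone as long as it is admissible, and there

$$\mathcal N^2\le C_L\mathcal E_w,\qquad \mathcal E_w'\ge-(2\beta_1+C_L\epsilon)\mathcal E_w. \tag{32}$$

If $0<\xi\le1/8$, then $\zeta\ge0$ and (31) holds for every $\beta_1$. Suppose that (a) held with some $\beta>\zeta$. Small data would then remain admissible forever, and (32) with $\beta_1<\beta$ and small $\epsilon$ would contradict (9). This proves (b).

If $1/8<\xi<1/6$, then $\zeta<0$, and (31) holds for $\beta_1<0$ close to zero. For small $\epsilon$, eq. (32) gives $\mathcal E_w'\ge|\beta_1|\mathcal E_w$, so the admissible interval is finite. The same exponential growth implies $\int\mathcal N\,d\eta\le C\epsilon$ over this interval, so the bound on $\gamma$ in (21) is not saturated.

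Hence $\mathcal N$ reaches $\epsilon$. At that time $\mathcal E_w\ge\epsilon^2/C_L$, however small $\delta$ was. These stealth fields are *unstable*.

### The couplings $1/6\le\xi\le1/4$

By (15) and (16), for large $\tau_0$ we have

$$b\le-0.95,\qquad m\le0.1,\qquad 0<\mathcal H\le1.05$$

at all later times. In particular $b\le p\le0.1$.

First take $\chi\equiv1$ in (29). The solution is locally homogeneous and isotropic. By (30), $v=-w$ starts with $v\ge c\delta$ and $v'>\frac32v$. While $0<v\le0.1$ and $v'>0$, eq. (18) implies

$$v''+2bv'+mv\ge\frac{p\,vv'}{1+v}\ge b\,vv',\qquad\text{hence}\qquad v''\ge1.8\,v'-0.1\,v .$$

Thus $(v'-\frac32v)'\ge0.3\,v'-0.1\,v$, and the inequality $v'>\frac32v$ is preserved.

Equation (18) also gives $d(v'^2)/dv\le C(1+v'^2)$ on bounded time intervals, so the solution cannot break down while $v\le0.1$. It follows that $v$ reaches $0.1$ within a time

$$\eta-\eta_0\le\tfrac23\ln(1/\delta)+C .$$

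This proves (c) for closed $\mathcal M$.

On $\mathbb H^3$ the data must be localized. Write $\gamma=e^{2f}\gamma_0$ for the homogeneous solution. By (17),

$$f'=-\frac{N^2}3\left(pv+\frac{v'}2\right)\ge-\frac{v'}5,$$

so $f\ge-0.02$ until $v=0.1$. Since $N\le1$, light moves with speed less than $1.1$ relative to $\gamma_0$.

Now choose $\chi=1$ on a ball of radius $r=\frac45\ln(1/\delta)$. Let $\chi$ vanish outside the concentric ball of radius $r+1$, with derivatives bounded uniformly in $\delta$. Because $1.1\times\frac23<\frac45$, for small $\delta$ the event on the central worldline at which $v=0.1$ lies in the domain of dependence of the inner ball. There the solution coincides with the homogeneous one.

The volume of the support is $O(e^{2r})$, so

$$\mathcal N(\tau_0)\le C\delta e^{r}=C\delta^{1/5}\to0 .$$

Arbitrarily small localized data thus drive $w$ to $-0.1$. These stealth fields are *unstable*, and the proof of (c) is complete.

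## CONCLUSIONS

Stable stealth fields exist in the full nonlinear theory. For the family (2) with $\lambda_2<0$ and $\xi\ne1/4$, the decay estimate (9) holds with some $\beta>0$ exactly when $(1-8\xi)/(1-4\xi)>0$. Table I compares this result with the earlier classification.

The two disagree for $0<\xi<1/8$. The instability reported in [2] is a tensor mode of infinite wavelength that grows linearly in inertial time as $F\to1$. This mode is not localized, and it is also present on Minkowski space in GR. In our class of perturbations, linear tensor modes decay for every $\xi\ne1/4$, by (20) and (26). The instability for $1/8<\xi\le1/4$ belongs to the scalar sector. It means that the field abandons its stealth profile, and we do not claim that the curvature becomes large.

The threshold has a simple interpretation. Oscillating modes of a free field on the background (4) decay as $\tau^{-1}$, while $\phi_0\sim\tau^n$. Their ratio $\tau^{-\zeta}$ decays only if the stealth field falls off more slowly than such a mode. The unstable window $1/8<\xi<1/4$ is also the range in which the Euclidean solutions of [1] have finite action.

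The proof of (a) used the specific form of (1) only through the limits (15). It therefore applies, with some $\beta>0$, to any strictly monotonic Lorentz-invariant stealth field of a scalar-tensor theory with a canonical Einstein frame. It suffices that $\mathcal H$ and $\psi$ converge with derivatives tending to zero, and that the limits of $\mathcal H$, $b$ and $m$ be positive.

Some cases remain undecided. At $\xi=1/8$ the estimate (9) fails for every $\beta>0$, but we have not settled Lyapunov stability. We have not treated $\xi=1/4$ with $\lambda_2<0$, the plane-fronted family $\lambda_2=0$, or the Brans-Dicke solutions of [2].

| $\xi$ | $\lambda_2$ | Tensor-mode test [2] | Full nonlinear theory |
|---|---|---|---|
| $\xi<0$ | $<0$ | stable | stable, any $\beta<\zeta-\sqrt{\zeta^2-1}$ |
| $0<\xi<1/8$ | $<0$ | unstable | stable, any $\beta<\zeta$ (optimal) |
| $\xi=1/8$ | $<0$ | unstable | marginal: (9) fails for all $\beta>0$ |
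| $1/8<\xi<1/4$ | $<0$ | unstable | unstable |
| $\xi=1/4$ | $>0$ | unstable | unstable |
| $\xi>1/4$ | $<0$ | stable | stable, any $\beta<\zeta-\sqrt{\zeta^2-1}$ |

TABLE I: Stability of the Lorentz-invariant stealth fields in the region $\tau\ge\tau_0$, for arbitrary $\lambda_1$. Here $\zeta=(1-8\xi)/(1-4\xi)$ and $\beta$ is the decay exponent in eq. (9).

---

[1] E. Ayón-Beato, C. Martínez, R. Troncoso, and J. Zanelli, Phys. Rev. D **71**, 104037 (2005), hep-th/0505086.

[2] V. Faraoni and A. F. Zambrano Moreno, *Are stealth scalar fields stable?*, arXiv:1006.1936.

[3] V. Faraoni and T. B. Françonnet, arXiv:2203.14934.

[4] S. Giardino, A. Giusti, and V. Faraoni, arXiv:2302.08550.

[5] L. Andersson and V. Moncrief, J. Differential Geom. **89**, 1 (2011).

[6] J. Wang, arXiv:1805.01106; D. Fajman and L. Urban, arXiv:2211.08052; J. Wang and W. Yuan, arXiv:2307.04405.

[7] H. Ringström, Commun. Math. Phys. **290**, 155 (2009); L. Bernhardt, arXiv:2508.15303.

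[8] L. Andersson and J. M. Heinzle, hep-th/0602102.

[9] A. Alho, F. C. Mena, and J. A. Valiente Kroon, arXiv:1006.3778; F. Beyer and T. A. Oliynyk, arXiv:2112.07730.

[10] Y. Choquet-Bruhat and T. Ruggeri, Commun. Math. Phys. **89**, 269 (1983); A. Abrahams, A. Anderson, Y. Choquet-Bruhat, and J. W. York, gr-qc/9506072.

[11] H. Ringström, *The Cauchy Problem in General Relativity* (European Mathematical Society, Zürich, 2009).

[12] J. Garriga, X. Montes, M. Sasaki, and T. Tanaka, Nucl. Phys. B **513**, 343 (1998).

[13] B. Chow, P. Lu, and L. Ni, *Hamilton's Ricci Flow* (American Mathematical Society, Providence, 2006), Chap. 2.
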